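\documentclass[11pt,letterpaper,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cX}{\mathcal X}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spa}{Spa}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\tr}{tr}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
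\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\title[A short proof of weight-monodromy in abelian varieties]{A short proof of weight-monodromy for complete intersections in abelian varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Wear proved Deligne's weight-monodromy conjecture for set-theoretic complete intersections in abelian varieties by constructing perfectoid covers of abelian varieties and their line bundles, and computing the tilts. We give a shorter proof. Replacing the uniformizer by a variable in the Raynaud uniformization gives an abelian variety in characteristic $p$, together with all the line bundles we need. We compare the two abelian varieties using the fact that multiplication by $p$ is a contraction.
\end{abstract}

\maketitle

\section{Introduction}

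\subsection{The weight-monodromy conjecture}

This paper gives a new proof of a theorem of Wear on the weight-monodromy conjecture. We begin with the statement, then describe the earlier proof and explain how ours differs.

Let $k$ be a local field whose residue field $\kappa$ is finite of characteristic $p$, and fix a prime $\ell\neq p$. By Grothendieck's monodromy theorem, an open subgroup of inertia acts unipotently on any $\ell$-adic representation of the absolute Galois group $G_k$. The logarithm of this action is a nilpotent operator, which defines the \emph{monodromy filtration}, centered at $0$ \cite[1.6, 1.7]{Weil2}. We call the representation \emph{monodromy-pure of weight $w$} if, for each $j$, the eigenvalues of a lift of geometric Frobenius on the $j$th graded piece are algebraic numbers whose complex absolute values all equal $(\#\kappa)^{(w+j)/2}$. This property passes to direct summands, and it can be checked after a finite extension of $k$.

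\begin{conjecture}[Deligne, \cite{Hodge}]\label{conj:WMC}
If $Y$ is proper and smooth over $k$, then $H^w(Y_{\overline k},\Q_\ell)$ is monodromy-pure of weight $w$ for every $w$.
\end{conjecture}

When $k$ has characteristic $p$, this is a theorem of Deligne \cite{Weil2}, Terasoma \cite{Terasoma} and Ito \cite{Ito}. In mixed characteristic, Scholze proved it for set-theoretic complete intersections in projective smooth toric varieties \cite[Theorem 9.6]{PS}. See \cite{BKV} for a $p$-adic counterpart, and \cite{Nak} for recent work on varieties whose log special fiber lifts to characteristic $0$. Our subject is the following theorem.

\begin{theorem}[Wear, \cite{Wear}]\label{thm:main}
Suppose that $Y$ is a smooth, geometrically connected, closed subvariety of codimension $c$ in an abelian variety $A$ over $k$, and that as a set $Y$ is an intersection of $c$ hypersurfaces. Then $Y$ satisfies Conjecture \ref{conj:WMC}.
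\end{theorem}

The hypersurfaces need not be ample, smooth or transverse, and there is no condition on $p$ or on the reduction of $A$.

\subsection{The approaches of Scholze and Wear}

Scholze replaces $Y$ by an analytic neighborhood with the same cohomology, pulls it back to a perfectoid cover of the ambient variety, and tilts. By approximating the equations of $Y$, he finds an algebraic variety in characteristic $p$ inside the tilted neighborhood. Poincar\'e duality then makes the cohomology of $Y$ a direct summand of the cohomology of an alteration of this variety.

Wear carries out this plan for the perfectoid cover $A_\infty\sim\varprojlim_{[p]}A$ of \cite{AWS}. He builds a tower of formal models of $A$ from subdivisions of a real vector space, and identifies the tilt of $A_\infty$ using deformation theory and $p$-power roots of the period lattice. To tilt a line bundle, he extends it to the formal models, tilts a perfectoid cover of the Poincar\'e torsor, and uses an isogeny to make the degree prime to $p$. Finally, he shows that the resulting ring of sections is perfectoid.

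We keep Scholze's plan, but need none of these constructions. We do not even need to know that the tower over $A$ is perfectoid. It is enough to have a map to $A$ from the untilt of a tower in characteristic $p$, where being perfectoid only means being perfect.

Suppose that $k$ has characteristic $0$ and choose a uniformizer $\pi$. Let $K$ be the completion of $k(\pi^{1/p^\infty})$. Its tilt $K^\flat$ is the completed perfection of $k':=\kappa(\!(t)\!)$, with $t^\sharp=\pi$. We write $\sharp$ for untilting, both for spaces and for line bundles.

\begin{theorem}\label{thm:transfer}
Let $A$ be an abelian variety over $k$, and let $L_0,\dots,L_c$ be line bundles on $A$ with nonzero sections, where $L_0$ is ample. Replace $k$ by any sufficiently large finite extension and each $L_i$ by its fourth power. Then there are an abelian variety $A'$ over $k'$ with $\dim A'=\dim A$, and globally generated line bundles $L'_i$ on $A'$ with $L'_0$ ample, with the following property.

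For every perfectoid space $X$ over $K^\flat$ with $k'$-morphisms $x_n:X\to A'$ $(n\geq 0)$ such that $[p^2]\circ x_{n+1}=x_n$, there is a $k$-morphism $\varphi:X^\sharp\to A$ such that $\varphi^*L_i\cong(x_0^*L'_i)^\sharp$ for all $i$.
\end{theorem}

Each period of $A$ is a power of $\pi$ times an integral point of a semi-abelian scheme. To get $A'$, we reduce everything integral modulo $\pi$ and write $t$ in place of $\pi$. Then $A$ and $A'$ have the same points to first order, and
\[
\varphi=\lim_{n\to\infty}\,[p^{2n}](a_n),
\]
where $a_n$ is any point of $A$ that agrees with $x_n$ to first order. The same formula on the total space of a line bundle gives the last assertion of the theorem.

\subsection{Outline}

Section \ref{sec:background} recalls Raynaud uniformization and tilting. In Section \ref{sec:charp} we construct $A'$ and its line bundles, and in Section \ref{sec:untilting} we justify the limit above and prove Theorem \ref{thm:transfer}. In Section \ref{sec:WMC} we approximate the equations of $Y$, working with coherent cohomology in characteristic $p$, and deduce Theorem \ref{thm:main}. Like the proofs of Scholze and Wear, this last step uses Huber's theorem on tubular neighborhoods, de Jong's alterations, and the conjecture in characteristic $p$. No result of \cite{Wear} or \cite{AWS} is used.

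\subsection{Acknowledgements}

The overall strategy is Scholze's. The ideas of applying it to the $[p]$-tower, transferring line bundles along with the abelian variety, and descending the tower by trace maps are Wear's. Our choice of $A'$ was suggested by Heuer's theorems \cite{Heuer,HeuerPic}, which show that $A_\infty$ does not change under small perturbations of $A$, and that for good reduction its line bundles are governed by the special fiber. For good reduction the tilt of $A_\infty$ goes back to \cite[Lemme A.16]{PiS}. Splitting off powers of $\pi$ from the periods is due to Raynaud \cite{Ray}, and the first-order comparison follows Deligne's close local fields \cite{Close}. The limit defining $\varphi$ is modeled on Fontaine's formula for $\sharp$ and on Drinfeld's rigidity lemma \cite[\S1.1]{Katz}.

\section{Background on non-archimedean geometry}\label{sec:background}

This section fixes notation and states the results on uniformization and tilting that we will use. We regard rigid spaces as adic spaces, and we identify a projective variety and its line bundles with their analytifications. In Sections \ref{sub:torsors} and \ref{sub:Raynaud}, the local field $k$ may have either characteristic. Its ring of integers is $k^\circ$, and $\pi$ is a uniformizer.

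\subsection{Torsors under tori}\label{sub:torsors}

Fix an abelian scheme $\cB$ over $k^\circ$. For $k^\circ$-schemes $\cB,\cP,\dots$, we write $B,P,\dots$ for the analytifications of their generic fibers. For a cocharacter $v$ of a split torus, we write $\pi^v$ for $v(\pi)$.

\begin{lemma}\label{lem:monomial}
Let $\cP$ and $\cQ$ be torsors over $\cB$ under split tori $S$ and $S_1$. Any morphism $f:P\to Q$ lying over a morphism $\beta:B\to B$ can be written uniquely as
\[
f=\pi^v\cdot\gamma,
\]
where $v$ is a cocharacter of $S_1$ and $\gamma:\cP\to\cQ$ is a morphism of $k^\circ$-schemes. Moreover, $\gamma$ is equivariant along a homomorphism $\rho:S\to S_1$.
\end{lemma}

\begin{proof}
Over a connected affinoid $W\subset B$ on which $P$ and $\beta^*Q$ are trivial, $f$ is given by units on $W\times S$. Expand such a unit as a Laurent series $\sum a_\chi\chi$. A unit on an analytic torus over a field is a monomial, so exactly one $a_\chi$ is nonzero at each classical point of $W$. As $\cO(W)$ is a domain, only one $a_\chi$ is nonzero. Since $B$ is connected, it follows that $f$ is equivariant along some $\rho$.

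Thus $f$ amounts to an isomorphism $\rho_*P\cong\beta^*Q$, that is, a tuple of isomorphisms of line bundles on $B$. These isomorphisms and $\beta$ are algebraic by GAGA, and $\beta$ extends to $\cB$ by the N\'eron property. The scheme $\cB$ is regular and the divisor of $\pi$ is prime. So an isomorphism between the generic fibers of two line bundles on $\cB$ is uniquely a power of $\pi$ times an isomorphism over $\cB$.
\end{proof}

\subsection{Raynaud extensions}\label{sub:Raynaud}

Let $\cE$ be an extension of $\cB$ by a split torus $T$. Every point of $E(k)$ is uniquely a product $\pi^v y$ with $y\in\cE(k^\circ)$, and we set $\val(\pi^vy)=v$. A \emph{lattice} is a subgroup $M\subset E(k)$ which $\val$ embeds with finite index in the cocharacter group of $T$. The quotient $A=E/M$ is then a proper smooth rigid group, and $E\to A$ is an $M$-torsor in the analytic topology.

For a line bundle $L$, let $L^\times$ be the $\G_m$-torsor of its generators. A \emph{presentation} of a line bundle $L$ on $A$ is a line bundle $\cN$ on $\cB$ with an isomorphism between the pullbacks of $L$ and $N$ to $E$. It identifies $E\times_AL^\times$ with the space $P$ attached to the $(T\times\G_m)$-torsor
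\[
\cP=\cE\times_\cB\cN^\times .
\]
So $M$ acts on $P$ with quotient $L^\times$. By Lemma \ref{lem:monomial}, the action of $m\in M$ is equivariant along an endomorphism $\rho_m$ of $T\times\G_m$. This action covers a translation of $E$ and commutes with $\G_m$, so
\[
\rho_m(s,u)=(s,\lambda_m(s)^{-1}u)
\]
for a character $\lambda_m$ of $T$, which depends additively on $m$.

\begin{theorem}[Raynaud, Bosch--L\"utkebohmert]\label{thm:Raynaud}\hfill
\begin{enumerate}
\item Given an abelian variety $A$ over $k$ and finitely many line bundles on it, over every sufficiently large finite extension of $k$ we have $A\cong E/M$ as above, and the line bundles have presentations.
\item For any $E$ and lattice $M$, a line bundle on $E/M$ with a presentation is ample if and only if $N$ is ample and the form $(m_1,m_2)\mapsto\langle\lambda_{m_1},\val(m_2)\rangle$ on $M$ is positive definite. In that case $E/M$ is an abelian variety.
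\end{enumerate}
\end{theorem}

See \cite[Theorems 1.2, 6.7 and 6.13]{BL} or \cite[Theorems 6.3.2, 6.4.4 and 6.4.8]{Lut}. There the action of $M$ is recorded by $\lambda$ together with its effect on the fiber over the origin of $E$.

\subsection{Background on perfectoid spaces}\label{sub:perfectoid}

From now on $k$ has characteristic $0$, and $K$, $K^\flat$ and $k'$ are as in the introduction. Tilting identifies $G_K$ with $G_{K^\flat}=G_{k'}$, compatibly with inertia and Frobenius. The subgroup $G_K\subset G_k$ surjects onto the tame quotient. Hence, as in \cite[\S9]{PS}, a representation of $G_k$ is monodromy-pure of weight $w$ if and only if the resulting representation of $G_{k'}$ is.

Let $X$ be a perfectoid space over $K^\flat$. By \cite[\S6 and Theorem 7.12]{PS}, its untilt $X^\sharp$ over $K$ has the same topological space and the same \'etale site. We write $\cO^{\flat+}\subset\cO^\flat$ for the structure sheaves of $X$, and $\cO^+\subset\cO$ for those of $X^\sharp$. The sheaf $\cO^\flat$ is perfect. There is a multiplicative map $\sharp:\cO^\flat\to\cO$ which identifies the value groups at each point and induces isomorphisms of sheaves
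\begin{equation}\label{eq:first order}
\cO^{\flat+}/t\cong\cO^+/\pi,\qquad
\cO^{\flat\times}/(1+t\cO^{\flat+})\cong\cO^\times/(1+\pi\cO^+).
\end{equation}
The first is an isomorphism of $\kappa$-algebras. It implies the second, since on stalks both sides are extensions of the value group by $(\cO^+/\pi)^\times$. We also have
\begin{equation}\label{eq:complete}
\cO^+=\varprojlim_j\cO^+/\pi^j,\qquad
\cO^\times=\varprojlim_j\cO^\times/(1+\pi^j\cO^+).
\end{equation}
The first equality holds because, on an affinoid perfectoid open, $H^0(\cO^+)$ is $\pi$-adically complete and $H^1(\cO^+)$ is killed by $\pi$ \cite[Theorem 6.3]{PS}. For the second, divide a compatible system locally by a lift of its first term. The result lies in $\varprojlim(\cO^+/\pi^j)^\times=(\cO^+)^\times$.

If a line bundle $L'$ on $X$ has transition functions $u_{ij}$, its \emph{untilt} $L'^\sharp$ is the line bundle on $X^\sharp$ with transition functions $u_{ij}^\sharp$ (see \cite{DH}). A section $s$ of $L'$ gives a section $s^\sharp$ of $L'^\sharp$. To identify a line bundle $L$ with $L'^\sharp$, it suffices to give a map $s\mapsto s^\sharp$ from the sheaf of generators of $L'$ to that of $L$ such that $(us)^\sharp=u^\sharp s^\sharp$ for all units $u$.

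Finally, we need Scholze's approximation lemma for a linear form.

\begin{lemma}[{\cite[Lemma 6.5]{PS}}]\label{lem:Scholze}
For all integers $b,\nu\geq1$, there is a polynomial $\Phi$ in $\kappa[t^{1/p^\infty}][T_1^{1/p^\infty},\dots,T_b^{1/p^\infty}]$, homogeneous of degree $1$, such that
\[
|h_1^\sharp+\dots+h_b^\sharp|\leq\max\bigl(|\Phi(h_1,\dots,h_b)|,|\pi|^\nu\bigr)
\]
pointwise, for all local sections $h_1,\dots,h_b$ of $\cO^{\flat+}$.
\end{lemma}

Indeed, for $f=T_1+\dots+T_b$ the cited lemma gives a homogeneous $\Phi\in K^{\flat\circ}\langle T_1^{1/p^\infty},\dots,T_b^{1/p^\infty}\rangle$ of degree $1$ with $|f-\Phi^\sharp|<\max(|f|,|\pi|^\nu)$ on the perfectoid unit polydisk. So $|f|\leq\max(|\Phi|,|\pi|^\nu)$, and this remains true if we truncate $\Phi$ modulo $t^\nu$.

\section{Moving abelian varieties to characteristic $p$}\label{sec:charp}

Let $A=E/M$ be an abelian variety over $k$. In this section we define a rigid group $A'$ over $k'$, and a line bundle $L'$ on it for each line bundle $L$ on $A$ with a presentation. We then check that ampleness and the existence of sections carry over.

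\subsection{Replacing $\pi$ by $t$}

\begin{definition}\label{def:prime}
For a torsor $\cP$ over $\cB$ under a split torus, let $\cP'=\cP_\kappa\otimes_\kappa\kappa[\![t]\!]$ be the constant lift of its special fiber, and let $P'$ be the corresponding rigid space over $k'$. For a morphism $f=\pi^v\gamma:P\to Q$ as in Lemma \ref{lem:monomial}, let
\[
f'=t^v\cdot(\gamma_\kappa\otimes_\kappa k'):P'\to Q'.
\]
\end{definition}

This is a functor, because $(\pi^{v_1}\gamma_1)\circ(\pi^{v_2}\gamma_2)=\pi^{v_1+\rho_1(v_2)}(\gamma_1\circ\gamma_2)$. It does not change $v$ or $\rho$.

The functor takes translation by $m=\pi^vy\in M$ on $E$ to translation by $t^vy_\kappa$ on $E'$. This embeds $M$ as a lattice in $E'(k')$, with the same map $\val$. We define
\[
A'=E'/M .
\]
If $L$ is a line bundle on $A$ with a presentation, so that $L^\times=P/M$, then $M$ acts on $P'$ by functoriality. The action commutes with $\G_m$ and covers the action on $E'$. Hence $P'/M=L'^\times$ for a line bundle $L'$ on $A'$, which has a presentation by $\cN'=\cN_\kappa\otimes_\kappa\kappa[\![t]\!]$.

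If we give $L_1\otimes L_2$ the product presentation, then $(L_1\otimes L_2)'=L_1'\otimes L_2'$. To see this, apply the functor to the two projections and the multiplication map out of $\cE\times_\cB\cN_1^\times\times_\cB\cN_2^\times$, which are $M$-equivariant on generic fibers.

\begin{example}\label{eg:Tate}
Let $A=\G_m/q^\Z$ be a Tate curve, where $q=\pi^au$ for a unit $u$. Then $A'$ is the Tate curve with period $q'=t^au_\kappa$. The action $(z,w)\mapsto(qz,z^{-1}w)$ defines a line bundle $L$ of degree $1$, with the section $\sum_nq^{n(n-1)/2}z^n$. Writing $q'$ for $q$ in these formulas gives $L'$ and a section of $L'$.
\end{example}

\subsection{Positivity of line bundles}

\begin{proposition}\label{prop:positivity}
Let $L$ be a line bundle on $A$ with a presentation.
\begin{enumerate}
\item If $L$ is ample, then $L'$ is ample, and so $A'$ is an abelian variety.
\item If $L$ has a nonzero section, then so does $L'$.
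\end{enumerate}
\end{proposition}

\begin{proof}
For (1), we use Theorem \ref{thm:Raynaud}(2) over both $k$ and $k'$. The bilinear forms attached to $L$ and $L'$ are equal. As $N$ is ample, $\cN_\kappa$ has a nonzero section and nonzero Euler characteristic. So $\cN_\kappa$ is ample \cite[\S\S6, 16]{Mum}, and therefore $N'$ is ample.

For (2), view the section as an $M$-invariant function $h$ on $P$, homogeneous of degree $-1$ for $\G_m$. Expand it as a sum $h=\sum h_\chi$ of nonzero eigenfunctions for $T\times\G_m$. Each $h_\chi$ is a section over $B$ of a line bundle on $\cB$. So $h_\chi=\pi^{a_\chi}h_\chi^\circ$ for a unique integer $a_\chi$ and a regular function $h_\chi^\circ$ on $\cP$ with nonzero reduction. Set
\[
h'=\sum t^{a_\chi}(h^\circ_\chi)_\kappa .
\]
For both series, convergence means that $a_\chi+\langle\chi,v\rangle\to\infty$ for every cocharacter $v$. Thus $h'$ is a nonzero function on $P'$ of degree $-1$.

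Let $m\in M$ act on $P$ by $\pi^v\gamma$. Then $\gamma$ is an automorphism of $\cP$, so the equation $m^*h=h$ says that $\chi\mapsto\chi\circ\rho_m$ permutes the characters that occur, and that
\[
a_{\chi\circ\rho_m}=a_\chi+\langle\chi,v\rangle,\qquad h^\circ_{\chi\circ\rho_m}=\gamma^*h^\circ_\chi .
\]
These equations show that $h'$ is also $M$-invariant, so it is a section of $L'$.
\end{proof}

\section{Untilting by contraction}\label{sec:untilting}

We now prove Theorem \ref{thm:transfer}. Fix a perfectoid space $X$ over $K^\flat$. We first define points modulo $\pi^j$ of $A$ and of $L^\times$, and observe that for $j=1$ they are the same in both characteristics. We then show that multiplication by $p^2$ gains one power of $\pi$ in precision.

\subsection{Points modulo $\pi^j$}

All sheaves in this section are sheaves on the topological space of $X$. For rigid spaces $V$ over $k$ and $V'$ over $k'$, define sheaves by
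\[
\ul V(W)=\Hom_k(W^\sharp,V),\qquad \ul V'(W)=\Hom_{k'}(W,V').
\]
For a $k^\circ$-scheme $\cP$, let $\cP(\cO^+)$ be the sheaf of $k^\circ$-morphisms of locally ringed spaces $(W,\cO^+)\to\cP$, and similarly for $\cO$ and $\cO^+/\pi^j$.

Let $V=P/M$ be either $A=E/M$, or $L^\times$ for a line bundle with a presentation, and let $V'=P'/M$. In both cases $\cP$ is a torsor over $\cB$ under a split torus $S$. As $\cB$ is proper, we have $\ul B=\cB(\cO^+)$. As $\cP$ is Zariski locally trivial, $\ul P$ is therefore the contracted product $S(\cO)\times^{S(\cO^+)}\cP(\cO^+)$. For $j\geq1$, define
\[
P_j=S(\cO)\times^{S(\cO^+)}\cP(\cO^+/\pi^j).
\]
A morphism $\pi^v\gamma$ as in Lemma \ref{lem:monomial} acts on these sheaves by
\begin{equation}\label{eq:action}
(s,y)\mapsto(\pi^v\rho(s),\gamma(y)).
\end{equation}
In particular $M$ acts, and we put $V_j=P_j/M$. We define $P'_j$ and $V'_j$ in the same way, using $\cO^\flat$ and $t$.

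\begin{lemma}\label{lem:points}
The maps $\ul V\to V_j$ are surjective, and $\ul V=\varprojlim V_j$. There is an isomorphism $P'_1\cong P_1$ which matches $f'$ with $f$ for every $f$ as in Lemma \ref{lem:monomial}. In particular, $V'_1\cong V_1$.
\end{lemma}

\begin{proof}
The stalks of $\cO^+$ are henselian along $\pi$ and $\cP$ is smooth, so $\cP(\cO^+)\to\cP(\cO^+/\pi^j)$ is surjective. Since $\ul V=\ul P/M$, this gives the first claim.

Over an affine open $\mathcal W\subset\cB$ that trivializes $\cP$, the sheaf $P_j$ is a product of $\mathcal W(\cO^+/\pi^j)$ and copies of $\cO^\times/(1+\pi^j\cO^+)$. So $\ul P=\varprojlim P_j$ by \eqref{eq:complete}. The group $M$ acts freely on the stalks of $P_1$, because $P_1$ maps to $T(\cO)/T(\cO^+)$, where $m$ acts as translation by $\pi^{\val(m)}$. Hence the pullback of $\ul V\to\varprojlim V_j$ along the surjection $P_1\to V_1$ is the isomorphism $\ul P\to\varprojlim P_j$. This gives the second claim.

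Finally, $P_1$ is the contracted product of $S(\cO)/S(1+\pi\cO^+)$ and $\cP_\kappa(\cO^+/\pi)$ over $S(\cO^+/\pi)$. So \eqref{eq:first order} identifies it with $P'_1$. The compatibility with morphisms follows from \eqref{eq:action}, as $t^\sharp=\pi$.
\end{proof}

\subsection{Multiplication by $p$ as a contraction}

If $V=A$, let $F:P\to P$ be multiplication by $p^2$ on $E$. If $V=L^\times$, we assume that $[p]^*L\cong L^{\otimes e}$ with $e\in\{p,p^2\}$. The composition
\[
L^\times\to(L^{\otimes e})^\times\cong[p]^*L^\times\to L^\times
\]
covers $[p]:A\to A$ and is homogeneous of degree $e$. Together with $[p]:E\to E$, it defines an endomorphism $F_0$ of $P=E\times_AL^\times$, and we let $F=F_0\circ F_0$.

In both cases $F\circ m=(p^2m)\circ F$ for $m\in M$. So $F$ acts on $V$ and on each $V_j$, and $F'$ acts on $V'$. On $A'$ the map $F'$ is $[p^2]$. On $L'^\times$ it covers $[p^2]$ and is homogeneous of degree $e^2$.

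\begin{lemma}\label{lem:contraction}
If two sections of $\ul V$ agree in $V_j$, then their images under $F$ agree in $V_{j+1}$.
\end{lemma}

\begin{proof}
Write $F=\pi^v\gamma$. We claim that $\gamma_\kappa$ has zero differential. This is clear when $\gamma=[p^2]$. In the other case $\gamma=\gamma_0^2$, where $F_0=\pi^{v_0}\gamma_0$. The map $\gamma_0$ covers $[p]:\cE\to\cE$, so on the special fiber its differential takes values in the tangent lines to the fibers of $\cP_\kappa\to\cE_\kappa$. It also kills these lines, because $p$ divides $e$. This proves the claim.

If two sections of $\cP(\cO^+)$ agree modulo $\pi^j$, then modulo $\pi^{j+1}$ they differ by a $\kappa$-derivation of $\cO_{\cP_\kappa}$ with values in $\pi^j\cO^+/\pi^{j+1}\cO^+$. By the claim, their images under $\gamma$ agree modulo $\pi^{j+1}$. So $\gamma$ induces a map $\cP(\cO^+/\pi^j)\to\cP(\cO^+/\pi^{j+1})$. By \eqref{eq:action}, $F$ induces a map $P_j\to P_{j+1}$, and hence a map $V_j\to V_{j+1}$.
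\end{proof}

\begin{proposition}\label{prop:limit}
Let $z=(z_n)_{n\geq0}$ be sections of $\ul V'$ over an open $W\subset X$ with $F'(z_{n+1})=z_n$. There is a unique $z^\sharp\in\ul V(W)$ with the following property: whenever a local section $a_n$ of $\ul V$ agrees with $z_n$ in $V_1=V'_1$, the sections $z^\sharp$ and $F^n(a_n)$ agree in $V_{n+1}$.
\end{proposition}

\begin{proof}
By Lemma \ref{lem:points}, such $a_n$ exist locally. By Lemma \ref{lem:contraction}, the image of $F^n(a_n)$ in $V_{n+1}$ does not depend on the choice of $a_n$. These images therefore glue to a section of $V_{n+1}$ over $W$. The sections are compatible as $n$ varies, because $F(a_{n+1})$ is a possible choice of $a_n$. So they define a section of $\varprojlim V_j=\ul V$.
\end{proof}

\begin{example}
In Example \ref{eg:Tate}, take $q=\pi u$ with $u\equiv1\pmod\pi$, so that $q'=t$. A compatible sequence of $K^\flat$-points of $A'$ is represented by elements $z_n$ with $z_n^{p^{2n}}=z_0t^{b_n}$, where the integers $b_n$ converge to some $b\in\Z_p$. We may take $a_n=z_n^\sharp$. Then $F^n(a_n)=z_0^\sharp\pi^{b_n}=z_0^\sharp u^{-b_n}$ in $K^\times/q^\Z$, and the limit is $z_0^\sharp u^{-b}$.
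\end{example}

\subsection{Untilting line bundles}

\begin{proof}[Proof of Theorem \ref{thm:transfer}]
For each $i$, put $L_{i,\pm}=L_i\otimes[-1]^*L_i^{\pm1}$. By the theorem of the cube, $[p]^*L_{i,+}\cong L_{i,+}^{\otimes p^2}$ and $[p]^*L_{i,-}\cong L_{i,-}^{\otimes p}$. Enlarge $k$ so that $A=E/M$ and all the $L_{i,\pm}$ have presentations. Give $L_i^{\otimes2}=L_{i,+}\otimes L_{i,-}$ and $L_i^{\otimes4}$ the product presentations.

By Proposition \ref{prop:positivity}, $A'$ is an abelian variety, $(L_0^{\otimes4})'$ is ample, and each $(L_i^{\otimes2})'$ has a nonzero section. The square of an effective line bundle on an abelian variety is globally generated, by the theorem of the square \cite[\S6]{Mum}. So each $(L_i^{\otimes4})'$ is globally generated.

Given $X$ and $x=(x_n)$, let $\varphi=x^\sharp\in\ul A(X)$ be the morphism from Proposition \ref{prop:limit}. Our constructions respect tensor products, so it remains to show that $\varphi^*L\cong(x_0^*L')^\sharp$ when $L$ is one of the $L_{i,\pm}$.

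Let $s$ be a local generator of $x_0^*L'$. The map $F'$ sends generators of $x_{n+1}^*L'$ bijectively to generators of $x_n^*L'$, since it is homogeneous of degree $e^2$ and $\cO^\flat$ is perfect. So $s=s_0$ extends uniquely to a sequence $(s_n)$ of points of $L'^\times$ over $(x_n)$ with $F'(s_{n+1})=s_n$. Proposition \ref{prop:limit} for $V=L^\times$ turns this sequence into a point $s^\sharp$ of $L^\times$. It lies over $\varphi$ by the uniqueness in that proposition for $V=A$. In other words, $s^\sharp$ is a generator of $\varphi^*L$.

Multiplying $s$ by a unit $u$ multiplies $s_n$ by $u^{1/e^{2n}}$. We may then multiply $a_n$ by $(u^{1/e^{2n}})^\sharp$, which multiplies $F^n(a_n)$ by $u^\sharp$. Hence $(us)^\sharp=u^\sharp s^\sharp$, as required.
\end{proof}

\section{Weight-monodromy for complete intersections}\label{sec:WMC}

In this section we apply Theorem \ref{thm:transfer} with $X$ the limit of the tower over $A'$. In Section \ref{sub:approx} we show that sections of an untilted line bundle can be approximated by algebraic sections. In Section \ref{sub:proof} we use these to cut out a variety in characteristic $p$, and compare its cohomology with that of $Y$.

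\subsection{Approximating sections}\label{sub:approx}

Let $A'$ and $L'_0,\dots,L'_c$ be as in Theorem \ref{thm:transfer}. Embed $A'$ in a product of projective spaces over $k'$, using a very ample bundle and the $L_i'$, and take its closure over $\kappa[\![t]\!]$. For $n\geq0$, let $\cX_n$ be the normalization of this closure in the cover $[p^{2n}]:A'\to A'$. The $\cX_n$ form a tower of normal projective $\kappa[\![t]\!]$-schemes with finite transition maps, and each has generic fiber $A'$. Each $L'_i$ extends to a globally generated line bundle $\cL_i$ on $\cX_0$. We use the same symbol for its pullbacks.

Let $\cX_\infty$ be the perfection of $\varprojlim\cX_n$. If $\Spec R\subset\cX_\infty$ is the preimage of an affine open of $\cX_0$, then $R$ is perfect and normal. So its $t$-adic completion gives an affinoid perfectoid space $\Spa(\widehat R[1/t],\widehat R)$ over $K^\flat$. These glue to a quasi-compact, quasi-separated perfectoid space $X$, with surjections $x_n:X\to A'$ such that $[p^2]\circ x_{n+1}=x_n$. As $[p]$ factors through relative Frobenius, the limit of the generic fibers is already perfect over the perfection of $k'$. Thus
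\begin{equation}\label{eq:tilde}
X\sim\varprojlim_{[p^2]}A'_{K^\flat}
\end{equation}
in the sense of \cite[Definition 7.14]{PS}, and likewise over the completed algebraic closure. We use two consequences of this. Every quasi-compact open of $X$ is pulled back from a finite level. Its \'etale cohomology with finite coefficients is the direct limit of the cohomology at finite levels \cite[Proposition 7.16, Corollary 7.18]{PS}.

Let $(L',\cL)$ be one of the pairs $(L_i',\cL_i)$. We measure sections of $x_0^*L'$ and $(x_0^*L')^\sharp$ pointwise, by declaring that $|s|=|s^\sharp|=1$ for local generators $s$ of $\cL$.

\begin{proposition}\label{prop:approx}
Let $f$ be a global section of $(x_0^*L')^\sharp$ with $|f|\leq|\pi|^{1/p}$. For every $\nu\geq1$, there is a section $g\in H^0(\cX_\infty,\cL)$ such that $|f|\leq\max(|g|,|\pi|^\nu)$ on $X$.
\end{proposition}

\begin{proof}
We first show that $t^{1/p}$ kills the $t$-power torsion in $H^1(\cX_\infty,\cL)$, by the method of \cite[Proposition 6.10]{PS}. Generating sections of $\cL$ define a proper morphism from $\ul{\Spec}_{\cX_n}\bigoplus_{j\geq0}\cL^{\otimes j}$ to an affine space over $\kappa[\![t]\!]$. So $\bigoplus_jH^1(\cX_n,\cL^{\otimes j})$ is a finite module over a noetherian ring, and its $t$-power torsion is killed by some $t^{b_n}$. Now
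\[
H^1(\cX_\infty,\cL)=\varinjlim_{n,a}H^1(\cX_n,\cL^{\otimes p^a}),
\]
where the transition maps in $a$ are given by Frobenius, and $t^{1/p^a}$ acts on the term with index $(n,a)$ as $t$. A torsion class comes from a torsion class with index $(n,a)$ for some fixed $n$ and all large $a$. It is therefore killed by $t^{b_n/p^a}$ for all large $a$, and so by $t^{1/p}$.

On the untilt of $\Spa(\widehat R[1/t],\widehat R)$, the ring of sections of $\cO^+$ reduces modulo $\pi$ to $R/t$. So $\pi^{-1/p}f$ reduces to a global section of $\cL/t$ on $\cX_\infty$. The obstruction to lifting this section to $\cL$ is a $t$-torsion class in $H^1(\cX_\infty,\cL)$. Hence its product with $t^{1/p}$ lifts to some $h\in H^0(\cX_\infty,\cL)$. Then $|f-h^\sharp|\leq|\pi|$, that is,
\[
f=h^\sharp+(t^{1-1/p})^\sharp f_1\qquad\text{with }|f_1|\leq|\pi|^{1/p}.
\]
Repeating this with $f_1$, and so on, we find $h_1,\dots,h_b\in H^0(\cX_\infty,\cL)$ such that
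\[
|f-(h_1^\sharp+\dots+h_b^\sharp)|\leq|\pi|^\nu .
\]
Take $g=\Phi(h_1,\dots,h_b)$ with $\Phi$ as in Lemma \ref{lem:Scholze}. This is a section of $\cL$ because $\cX_\infty$ is perfect and $\Phi$ is homogeneous of degree $1$. The lemma, applied in local trivializations of $\cL$, gives the inequality.
\end{proof}

\subsection{Proof of the main theorem}\label{sub:proof}

We now prove Theorem \ref{thm:main}. As the conjecture is known in characteristic $p$, we may assume that $k$ has characteristic $0$. Cohomology will mean \'etale cohomology after base change to a completed algebraic closure $C$ of $K$, or to $C^\flat$. For projective varieties it agrees with algebraic \'etale cohomology \cite[\S\S3.7, 3.8]{HuberBook}. We write $\Lambda=\Z/\ell^r\Z$. All the maps below are compatible as $r$ varies.

Let $d=\dim Y$, let $Y$ be cut out as a set by sections $f_i$ of line bundles $L_i$ for $1\leq i\leq c$, and let $L_0$ be ample. By \cite[Theorem 3.6]{Huber}, $Y_C$ has a quasi-compact open neighborhood $U$ in $A_C$ such that $H^*(U,\Z/\ell\Z)\to H^*(Y,\Z/\ell\Z)$ is an isomorphism. By induction on $r$, the same holds with coefficients in $\Lambda$. Being quasi-compact, $U$ is defined over a finite extension of $k$.

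Enlarge $k$ so that $U$ is defined over $k$ and Theorem \ref{thm:transfer} applies, and replace $L_i$ and $f_i$ by their fourth powers. With $X$ as in Section \ref{sub:approx}, we obtain $\varphi:X^\sharp\to A$ with $\varphi^*L_i\cong(x_0^*L_i')^\sharp$. As $X$ is quasi-compact, we can scale the $f_i$ so that $|\varphi^*f_i|\leq|\pi|^{1/p}$. The map $\sharp$ gives a morphism between the Kummer sequences of $X$ and $X^\sharp$ which identifies the roots of unity of order $\ell^r$. Therefore
\begin{equation}\label{eq:Chern}
\varphi^*c_1(L_i)=x_0^*c_1(L'_i)\quad\text{in }H^2(X^\sharp,\Lambda(1))=H^2(X,\Lambda(1)).
\end{equation}

\begin{lemma}\label{lem:Z}
For some $n$, there are a quasi-compact open $U'\subset A'$ with $x_n^{-1}(U')=\varphi^{-1}(U)$, and a nonempty Zariski closed subset $Z'\subset A'$ of dimension at least $d$ which is contained in $U'$.
\end{lemma}

\begin{proof}
The quasi-compact opens $\{|\varphi^*f_i|\leq|\pi|^\nu\text{ for all }i\}$ decrease with $\nu$, and their intersection is $\varphi^{-1}(Y)$. By compactness of the constructible topology, one of them lies in $\varphi^{-1}(U)$. For this $\nu$, Proposition \ref{prop:approx} gives sections $g_i\in H^0(\cX_\infty,\cL_i)$ whose common zeros in $X$ lie in $\varphi^{-1}(U)$.

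For large $a$ and $n$, each $g_i^{p^a}$ comes from $\cX_n$, and so gives a section of $[p^{2n}]^*L_i'^{\otimes p^a}$ on $A'$. Also, for large $n$ the quasi-compact open $\varphi^{-1}(U)$ has the form $x_n^{-1}(U')$. Let $Z'$ be the common zero locus of these $c$ sections. It lies in $U'$ because $x_n$ is surjective, and each of its components has dimension at least $d$.

To see that $Z'$ is nonempty, it suffices to show that the intersection number $(L_0'^{\,d}\cdot L_1'\cdots L_c')$ is nonzero. In the top cohomology group of $A$ we have the relation
\[
(L_0^{d+c})\;c_1(L_0)^dc_1(L_1)\cdots c_1(L_c)=(L_0^d\cdot L_1\cdots L_c)\;c_1(L_0)^{d+c}.
\]
The map $x_0^*$ is injective by \eqref{eq:tilde}, since $[p]$ acts invertibly on $H^*(A',\Lambda)$. So by \eqref{eq:Chern}, the classes $c_1(L'_i)$ satisfy the same relation, with the same coefficients. Letting $r$ vary, we get
\[
(L_0^{d+c})\,(L_0'^{\,d}\cdot L_1'\cdots L_c')=(L_0^d\cdot L_1\cdots L_c)\,(L_0'^{\,d+c}).
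\]
The right side is positive, because $L_0$ and $L_0'$ are ample and the divisors of the $f_i$ intersect properly, in a positive multiple of $Y$.
\end{proof}

Choose a $d$-dimensional subvariety of $Z'$ over the algebraic closure of $k'$. By \cite[Theorem 4.1]{deJ}, it has an alteration by a connected smooth projective variety $Z$. The morphism $Z\to A'$ is defined over a finite extension of $k'$. Let $G\subset G_{k'}=G_K$ be the corresponding open subgroup, and put
\[
Z_j=Z\times_{A',[p^{2j}]}A'\qquad(j\geq0).
\]
The isogeny $[p^{2j}]$ is a radicial isogeny followed by an \'etale one. So, up to a universal homeomorphism, $Z_j$ is a finite \'etale cover of $Z$, and over $C^\flat$ it is a torsor under the $p$-group $\Gamma_j=A'[p^{2j}](C^\flat)$. In particular, $Z_j$ has the cohomology of a smooth projective scheme over a local field of characteristic $p$, so $H^w(Z_j,\Q_\ell)$ is monodromy-pure of weight $w$ by \cite{Ito}. It therefore remains to prove the following.

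\begin{lemma}\label{lem:summand}
For large $j$, the $G$-representation $H^w(Y,\Q_\ell)$ is a direct summand of $H^w(Z_j,\Q_\ell)$.
\end{lemma}

\begin{proof}
Write $H^*(Z_\infty,\Lambda)=\varinjlim_jH^*(Z_j,\Lambda)$. Tilting, \eqref{eq:tilde} and Lemma \ref{lem:Z} give a $G$-equivariant ring homomorphism
\[
\alpha:H^*(Y,\Lambda)\cong H^*(U,\Lambda)\to H^*(\varphi^{-1}(U),\Lambda)\cong\varinjlim_jH^*([p^{2j}]^{-1}(U'),\Lambda)\to H^*(Z_\infty,\Lambda).
\]
The pro-$p$ group $\Gamma=\varprojlim\Gamma_j$ acts on $H^*(Z_\infty,\Lambda)$ with open stabilizers. As $p\neq\ell$, the invariants of $\ker(\Gamma\to\Gamma_j)$ are exactly $H^*(Z_j,\Lambda)$. Averaging over this kernel gives a retraction
\[
\epsilon_j:H^*(Z_\infty,\Lambda)\to H^*(Z_j,\Lambda),
\]
which is $G$-equivariant because $G$ normalizes the kernel. Taking the limit over $r$ of the maps $\epsilon_j\circ\alpha$, we get $G$-equivariant linear maps $\alpha_j:H^*(Y,\Z_\ell)\to H^*(Z_j,\Z_\ell)$. These need not respect cup products, but we will see that they do so closely enough.

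Let $\tau=\tr_Z\circ\,\epsilon_0:H^{2d}(Z_\infty,\Lambda(d))\to\Lambda$. Since $Y$ is geometrically connected, there is a $\delta\in\Z_\ell$ such that $\tau\circ\alpha=\delta\cdot\tr_Y$ for all $r$. Evaluate this on $c_1(L_0)^d$. By \eqref{eq:Chern}, the left side gives the degree of $Z$ with respect to the ample bundle $[p^{2n}]^*L_0'$ on $A'$, which is positive. So $\delta\neq0$.

Now consider the $G$-invariant pairings
\[
\langle\ ,\ \rangle_j:H^w(Y,\Z_\ell)\times H^{2d-w}(Y,\Z_\ell(d))\to\Z_\ell,\qquad
\langle y_1,y_2\rangle_j=\tau(\alpha_jy_1\cup\alpha_jy_2).
\]
For fixed $r$ the group $H^*(Y,\Lambda)$ is finite, so $\epsilon_j\circ\alpha=\alpha$ for all large $j$. As $\alpha$ is multiplicative, for such $j$ we have
\[
\langle y_1,y_2\rangle_j\equiv\delta\cdot\tr_Y(y_1\cup y_2)\pmod{\ell^r}.
\]
So the pairings converge $\ell$-adically to a nonzero multiple of the Poincar\'e pairing. They are therefore perfect over $\Q_\ell$ for large $j$. For such $j$, the composition
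\[
H^w(Y,\Q_\ell)\xrightarrow{\ \alpha_j\ }H^w(Z_j,\Q_\ell)\xrightarrow{\ z\mapsto\tau(z\cup\alpha_j(-))\ }H^{2d-w}(Y,\Q_\ell(d))^\vee
\]
is an isomorphism. Both maps are $G$-equivariant, so $\alpha_j$ is a split injection of $G$-representations.
\end{proof}

Thus $H^w(Y,\Q_\ell)$ is monodromy-pure of weight $w$ as a representation of $G$, and hence of $G_k$ by Section \ref{sub:perfectoid}. Theorem \ref{thm:main} is proved.

\begin{remark}
Once the uniformization of $A$ and the uniformizer $\pi$ are fixed, $A'$ involves no further choices. In particular, one $A'$ serves for all the line bundles $L_i$ at once, whatever their degrees. This is the advantage of the constant lift: every line bundle on $\cB_\kappa$ extends to $\cB_\kappa\otimes_\kappa\kappa[\![t]\!]$, which need not be true for another deformation of $\cB_\kappa$.
\end{remark}

\end{document}
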